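# On a Short Proof of the Interval-decomposable Replacement Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asashiba, Escolar, Nakashima and Yoshiwaki attached to each 2D persistence module $M$ a formal difference $\delta^*(M)$ of interval-decomposable modules. They proved that $\delta^*(M)$ equals $M$ exactly when $M$ is interval-decomposable, and that it always has the same rank invariant and dimension vector as $M$. In this work, we prove their theorem, including the explicit formula for the coefficients, in about one page. The proof rests on one product formula and one rank-one splitting. It treats all three of their compressions at once, works over any finite poset, and quotes only the Krull–Schmidt theorem.

*Keywords:* Representation theory, Multidimensional persistence, Intervals

*2020 MSC:* 16G20, 55N31

## 1. Introduction

Persistent homology [ELZ] records how the topological features of a space appear and vanish as a parameter grows. With one parameter, the resulting persistence module splits into interval modules. Their multiplicities form the persistence diagram, and each is an alternating sum of ranks of linear maps of the module. With two parameters, one obtains a representation of the commutative grid $\vec G_{m,n}$, and such a splitting is generally unavailable [CZ].

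Asashiba, Escolar, Nakashima and Yoshiwaki [AENY] showed that the alternating sums remain meaningful. For each interval $I$, they restrict a module $M$ to certain essential vertices of $I$ and count the constant summands of the restriction. This count is the *compressed multiplicity* (Definition 3.3). Alternating sums of compressed multiplicities are the coefficients of an element $\delta^*(M)$ of the split Grothendieck group, the *interval-decomposable replacement* (Definition 4.1). Their main theorem says that $\delta^*(M)$ recovers $M$ precisely when $M$ is interval-decomposable, and that it preserves the rank invariant and the dimension vector of every $M$.

In this work, we give a short proof of this theorem (Theorem 4.2). The idea is as follows. When $M$ is a single interval module, the alternating sum factors into a product, which can be evaluated at sight. This settles the interval-decomposable case. The same computation says that two square matrices satisfy $BZ=1$. Hence $ZB=1$, which is the preservation statement for *arbitrary* $M$. It remains to recognize ranks as compressed multiplicities, and for this it suffices to choose one vector and one linear form (Proposition 3.5).

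Section 2 fixes the terminology. Section 3 evaluates the compressed multiplicity for interval modules and on segments. Section 4 proves the theorem. We do not revisit the algorithms of [AENY].

### 1.1. Related literature

Theorem 4.2 contains Propositions 4.16 and 4.18, Theorems 4.23, 5.3, 5.10 and 5.12, and Corollary 5.14 of [AENY]. In that paper, the interval-decomposable case is obtained by inclusion–exclusion in a local lattice of intervals, and a further induction identifies the coefficients with the Möbius function. Ranks are handled separately for the three compressions, in two cases by a multiplicity formula from Auslander–Reiten theory [ANY]. Hiraoka, Nakashima, Obayashi and Xu [HNOX] and Asashiba, Gauthier and Liu [AGL] extended the construction to finite posets and to more general compressions, so the generality of our statement is not new.

The shortest earlier route that we know passes through the generalized rank invariant of Kim and Mémoli [KM], which builds on Patel's work [Pat]. It has three stages.

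1. The multiplicity of the constant module is identified with the rank of the map from the limit to the colimit. This theorem is due to Kinser [Kin] for tree quivers and to Chambers and Letscher [CL] for posets; see also [AGL, BDL].
2. This rank is evaluated on interval modules and on segments, and the resulting triangular system is inverted [KM, DKM]. Botnan, Oppermann and Oudot [BOO] give a particularly short form of the inversion.
3. The inverse is made explicit by a separate Möbius function computation ([AENY, Theorem 5.3], [BOO, Section 2.2]).

Table 1 compares these arguments with ours. We do not need the theorem in stage 1, or any limit or colimit. The inversion in stage 2 and the computation in stage 3 become a single identity.

**Table 1.** How each step is proved.

| Step | [AENY] | Via generalized ranks | This work |
|---|---|---|---|
| Ranks are compressed multiplicities | three cases, Auslander–Reiten formula | limit-to-colimit theorem | one vector and one linear form |
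| Interval-decomposable case | inclusion–exclusion | uniqueness of the inversion | identity (4.2) |
| Explicit coefficients | induction | separate Möbius computation | the same identity |
| Preservation for all $M$ | Möbius inversion | existence of the inversion | the same identity, read as $ZB=1$ |

The individual ideas have antecedents. Lemma 3.4 and its argument are those of [AENY, Lemma 4.20]. The splitting in Proposition 3.5 is a rank-one form of the splitting behind the limit-to-colimit theorem. The cancellation in (4.2) is the classical one behind Rota's crosscut theorem [Rot], and alternating sums over joins also appear in [BOO]. Our contribution is to reduce the whole proof to these small steps, each of which is proved below.

## 2. Background

### 2.1. Representation Theory

Fix a field $K$ and a finite poset $P$. A *representation* $M$ of $P$ is a functor from $P$ to finite-dimensional $K$-vector spaces. We write $M(x\to y)$ for its linear map attached to $x\le y$. The *rank invariant* of $M$ is the function $(s,t)\mapsto \operatorname{rank}M(s\to t)$ on pairs $s\le t$. Its values for $s=t$ form the *dimension vector*.

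Subsets $E\subseteq P$ carry the induced order, and $M|_E$ denotes restriction. The *constant representation* $K_E$ of $E$ has the space $K$ at every point and identity maps throughout.

**Theorem 2.1** (Krull–Schmidt; see [ASS, I.4.10]). *Every representation of a finite poset is a finite direct sum of indecomposable representations. The summands are unique up to isomorphism and order.*

We write $d_M(L)$ for the multiplicity of an indecomposable $L$ in $M$. It is additive with respect to direct sums in $M$. The *split Grothendieck group* is the free abelian group on the isomorphism classes $[\![L]\!]$ of indecomposables, and $[\![M]\!]=\sum_L d_M(L)[\![L]\!]$.

### 2.2. Intervals and Joins

A subset of $P$ is *connected* if it is nonempty and any two of its points are joined by a sequence in it whose consecutive terms are comparable. It is *convex* if it contains $z$ whenever it contains points $x,y$ with $x\le z\le y$. An *interval* is a connected convex subset, and $\mathbb I$ denotes the set of intervals, ordered by inclusion.

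The minimal points of an interval are its *sources*, and the maximal points are its *sinks*. For $s\le t$, the *segment* $[s,t]=\{x\mid s\le x\le t\}$ is an interval with source $s$ and sink $t$.

The *interval representation* $V_I$ of $P$ is $K_I$ extended by zero. A representation is *interval-decomposable* if it is isomorphic to a direct sum of these. If $E$ is connected, an endomorphism of $K_E$ is a family of scalars that agree at comparable points, hence is a single scalar. Thus $K_E$ is indecomposable, and so is each $V_I$. Distinct intervals give non-isomorphic representations, as their supports differ.

Let $\operatorname{Cov}(I)$ be the set of minimal intervals strictly containing $I$. Since $\mathbb I$ is finite, every interval strictly containing $I$ contains a member of $\operatorname{Cov}(I)$.

**Lemma 2.2.** *For each $S\subseteq\operatorname{Cov}(I)$, there is a smallest interval $I_S$ containing $I$ and all members of $S$.*

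*Proof.* The union $X$ of $I$ and the members of $S$ is connected, since these sets are connected and all contain $I$. The set
$$\{z\in P\mid x\le z\le y\text{ for some }x,y\in X\}$$
is the smallest convex set containing $X$. It is connected, since each of its points is comparable to a point of $X$. ∎

Thus $I_\emptyset=I$, and for $S\ne\emptyset$ the interval $I_S$ is the join $\bigvee S$ of [AENY].

**Remark 2.3.** The setting of [AENY] is $P=\{1,\dots,m\}\times\{1,\dots,n\}$ with the product order. Its representations are those of the bound quiver $\vec G_{m,n}$, and its segments are the rectangles. A convex subset contains every path between two of its points. Therefore intervals, sources and sinks have the same meaning in both languages.

## 3. Compression and Compressed Multiplicities

### 3.1. Essential Vertices

**Definition 3.1.** A *compression* $*$ assigns to each interval $I$ a subset $I^*\subseteq I$ containing all sources and sinks of $I$.

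The three compressions of [AENY] are examples. The set $I^{\rm ss}$ consists of the sources and sinks, $I^{\rm tot}=I$, and on the grid $I^{\rm cc}=(\operatorname{pr}_1I^{\rm ss}\times\operatorname{pr}_2I^{\rm ss})\cap I$, where $\operatorname{pr}_i$ are the coordinate projections. From now on, $*$ is any compression.

**Lemma 3.2.** *The set $I^*$ is connected. In particular, $K_{I^*}$ is indecomposable.*

*Proof.* For each $x\in I$, choose a source $\sigma(x)\le x$ of $I$. If $x\le y$ in $I$, then $\sigma(x)$ and $\sigma(y)$ lie below a common sink, namely any sink above $y$. Since $I$ is connected, all the points $\sigma(x)$ lie in one component of $I^*$. Every $x\in I^*$ is comparable to $\sigma(x)$, so it lies in that component too. ∎

### 3.2. Compression

**Definition 3.3** ([AENY]). The *compressed multiplicity* of $I$ in $M$ is the multiplicity of $V_I|_{I^*}=K_{I^*}$ in $M|_{I^*}$:
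$$\underline d^*_M(I):=d_{M|_{I^*}}(K_{I^*}).$$

It is additive in $M$, because restriction preserves direct sums. Below, $\chi(A)$ is $1$ if the statement $A$ holds and $0$ otherwise.

**Lemma 3.4.** *For all intervals $I$ and $J$, we have $\underline d^*_{V_J}(I)=\chi(I\subseteq J)$.*

*Proof.* If $I\subseteq J$, then $V_J|_{I^*}=K_{I^*}$. Suppose $I\not\subseteq J$. Each point of $I$ lies between a source and a sink of $I$, so the convex set $J$ must miss a source or a sink. Then $V_J|_{I^*}$ vanishes at that point and cannot have $K_{I^*}$ as a summand. ∎

### 3.3. Ranks as compressed multiplicities

**Proposition 3.5.** *For every $M$ and all $s\le t$, we have $\underline d^*_M([s,t])=\operatorname{rank}M(s\to t)$.*

*Proof.* Put $E=[s,t]^*$, which has least element $s$ and greatest element $t$. Both sides are additive functions of $M|_E$, and both equal $1$ on $K_E$. It therefore suffices to show that an indecomposable representation $N$ of $E$ with $N(s\to t)\neq0$ is isomorphic to $K_E$.

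Choose linear maps $v\colon K\to N(s)$ and $\lambda\colon N(t)\to K$ with $\lambda\circ N(s\to t)\circ v=1$. By functoriality of $N$, the maps
$$K\xrightarrow{\;N(s\to x)\,\circ\, v\;}N(x)\xrightarrow{\;\lambda\,\circ\, N(x\to t)\;}K\qquad(x\in E)$$
define morphisms $K_E\to N\to K_E$ whose composite is the identity. So $K_E$ is a direct summand of $N$, and hence $N\cong K_E$. ∎

## 4. Interval-decomposable replacement

**Definition 4.1** ([AENY]). For a representation $M$ and an interval $I$, put
$$\delta^*_M(I):=\sum_{S\subseteq\operatorname{Cov}(I)}(-1)^{\#S}\,\underline d^*_M(I_S).\tag{4.1}$$
The *interval-decomposable replacement* of $M$ is
$$\delta^*(M):=\sum_{I\in\mathbb I}\delta^*_M(I)\,[\![V_I]\!].$$

**Theorem 4.2.** *Let $M$ be a representation of a finite poset $P$, and let $*$ be any compression.*

1. *If $M$ is interval-decomposable, then $\delta^*_M(I)=d_M(V_I)$ for every interval $I$. Moreover, $M$ is interval-decomposable if and only if $\delta^*(M)=[\![M]\!]$.*

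2. *The coefficients in (4.1) are the values of the Möbius function of $\mathbb I$, and for every interval $I$,*
$$\sum_{J\supseteq I}\delta^*_M(J)=\underline d^*_M(I).$$

3. *The replacement preserves the rank invariant: for all $s\le t$,*
$$\sum_{J\in\mathbb I}\delta^*_M(J)\operatorname{rank}V_J(s\to t)=\operatorname{rank}M(s\to t).$$
*Taking $s=t$, it also preserves the dimension vector.*

*Proof.* For intervals $I$ and $J$, Lemma 3.4 gives
$$
\begin{aligned}
\delta^*_{V_J}(I)&=\sum_{S\subseteq\operatorname{Cov}(I)}(-1)^{\#S}\,\chi(I_S\subseteq J)\\
&=\chi(I\subseteq J)\prod_{C\in\operatorname{Cov}(I)}\bigl(1-\chi(C\subseteq J)\bigr)\;=\;\chi(I=J).
\end{aligned}\tag{4.2}
$$
The second equality holds because $J$ contains $I_S$ exactly when it contains $I$ and every $C\in S$. The third holds because $I$ is the only interval that contains $I$ but no member of $\operatorname{Cov}(I)$.

(1) Since $\delta^*_M$ is additive in $M$, identity (4.2) gives $\delta^*_M(I)=d_M(V_I)$ for interval-decomposable $M$, and so $\delta^*(M)=[\![M]\!]$. Conversely, if $\delta^*(M)=[\![M]\!]$, comparing coefficients shows that every indecomposable summand of $M$ is isomorphic to some $V_I$.

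(2) Define square integer matrices indexed by $\mathbb I$ by
$$B(I,J)=\sum_{\substack{S\subseteq\operatorname{Cov}(I)\\ I_S=J}}(-1)^{\#S},\qquad Z(I,J)=\chi(I\subseteq J).$$
Viewing functions on $\mathbb I$ as column vectors, (4.1) reads $\delta^*_M=B\,\underline d^*_M$, and (4.2) reads $BZ=1$. Thus $B=Z^{-1}$, which is by definition the matrix of the Möbius function. In particular $ZB=1$, so $Z\,\delta^*_M=\underline d^*_M$ for every $M$.

(3) By convexity, $\operatorname{rank}V_J(s\to t)=\chi([s,t]\subseteq J)$. So the left-hand side equals $\underline d^*_M([s,t])$ by (2), and this equals $\operatorname{rank}M(s\to t)$ by Proposition 3.5. ∎

**Example 4.3.** Let $P$ consist of three incomparable points $a,b,c$ below a point $t$. Let $M(t)=K^2$, and let $M(a),M(b),M(c)$ be three distinct lines in it, with the inclusion maps.

The compressed multiplicity is $2$ on $\{t\}$, and it is $1$ on $\{x\}$ and on $\{x,t\}$ for $x=a,b,c$. It vanishes on the remaining intervals, since distinct lines meet in $0$. Formula (4.1) gives
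$$\delta^*(M)=[\![V_{\{a,t\}}]\!]+[\![V_{\{b,t\}}]\!]+[\![V_{\{c,t\}}]\!]-[\![V_{\{t\}}]\!].$$
This has dimension $3-1=2$ at $t$ and rank $1$ along each $x\to t$, as $M$ does. The negative coefficient shows that $M$ is not interval-decomposable.

**Remark 4.4.** The proof also covers the compression systems of [AGL]. There, the inclusion of $I^*$ is replaced by an order-preserving map $\xi\colon Q\to I$ from a finite connected poset, whose image contains the sources and sinks of $I$. One counts the summands $K_Q$ of $M\circ\xi$. Additivity and Lemma 3.4 hold as before.

For Proposition 3.5, let $N$ be an indecomposable summand of $M|_{[s,t]}$. The splitting above shows that either $N\cong K_{[s,t]}$, which contributes $1$ to both sides, or $N(s\to t)=0$. In the second case, $K_Q$ does not even embed in $N\circ\xi$. Indeed, an embedding is a compatible family of nonzero vectors $v_q\in N(\xi(q))$, and $N(\xi(q)\to t)v_q$ is independent of $q$ because $Q$ is connected. But this vector is zero when $\xi(q)=s$ and nonzero when $\xi(q)=t$. So $N$ contributes $0$ to both sides, and the proof of Theorem 4.2 applies unchanged.
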